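\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\chihat}{\widehat{\chi}}

\title{The top terms of Stanley's character polynomials\\ by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Stanley conjectured that the coefficients of his character
polynomials count coloured factorizations of a permutation. Rattan proved this
for the terms of highest degree, and F\'eray proved it in general. We give a
short proof of Rattan's theorem, based on inclusion--exclusion for two sets of
trees.
\end{abstract}

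\section{Introduction}

We identify a partition $\lambda\vdash n$ with its diagram, the set of boxes
$(i,j)$ with $1\le j\le\lambda_i$, and write $\ell(\lambda)$ for its number of
rows. Let $\chi_\lambda$ be the corresponding irreducible character of the
symmetric group $\Sym_n$. For a permutation $\sigma$, let $C(\sigma)$ be its set
of cycles and $\kappa(\sigma)$ their number. Products of permutations are read
from right to left, $[k]=\{1,\dots,k\}$, and $(z)_k=z(z-1)\cdots(z-k+1)$. For
$\mu\vdash k\le n$, the \emph{normalized character} is
\[
  \chihat_\lambda(\mu)=(n)_k\,
  \frac{\chi_\lambda(\mu\,1^{n-k})}{\chi_\lambda(1^n)}.
\]

Given positive integers $p_1,\dots,p_m$ and $q_1\ge\dots\ge q_m$, let
$\bp\times\bq$ be the shape having $p_i$ rows of length $q_i$ for each $i$. The
value $F_\mu(\bp;\bq)=\chihat_{\bp\times\bq}(\mu)$ is a polynomial in the $p_i$
and $q_i$, called \emph{Stanley's character polynomial}. For $\mu=(k)$, Stanley
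\cite[Proposition 1]{St1} proved this by specializing a classical formula of
Frobenius \cite[Example I.7.7]{Mac} to
\begin{equation}\label{eq:frob}
  F_k(\bp;\bq)=-\frac1k\,[z^{-1}]\;(z)_k\prod_{i=1}^m
  \frac{(z-q_i-p_i-p_{i+1}-\dots-p_m)_k}{(z-q_i-p_{i+1}-\dots-p_m)_k}.
\end{equation}
Here and below, rational functions of $z$ are expanded in descending powers of
$z$. Formula \eqref{eq:frob} shows that $\deg F_k\le k+1$, and we write
$G_k(\bp;\bq)$ for the homogeneous part of degree $k+1$.

Now let $\sigma,\tau\in\Sym_k$. A colouring $\psi:C(\sigma)\to[m]$ gives each
cycle $v$ of $\tau$ the colour
$\nu(v)=\max\{\psi(u): u\in C(\sigma),\ u\cap v\ne\emptyset\}$. Put
\[
  N(\sigma,\tau)=\sum_{\psi}\ \prod_{u\in C(\sigma)}p_{\psi(u)}
  \prod_{v\in C(\tau)}q_{\nu(v)},
\]
and fix $\omega_\mu\in\Sym_k$ of cycle type $\mu$, with
$\omega_k=(1\,2\,\cdots\,k)$. Stanley \cite{St2} conjectured that
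\begin{equation}\label{eq:conj}
  (-1)^kF_\mu(\bp;-\bq)=\sum_{\sigma\tau=\omega_\mu}N(\sigma,\tau).
\end{equation}
(In \cite{Rat,St2} the sum is indexed by $\alpha=\sigma^{-1}$, so that
$\tau=\alpha\omega_\mu$.) The summand is homogeneous of degree
$\kappa(\sigma)+\kappa(\tau)$, which is at most $k+\ell(\mu)$; see
Section~\ref{sec:trees}. The factorizations attaining this bound are the
\emph{top factorizations}. We write $T_\mu(\bp;\bq)$ for their contribution to
the right side of \eqref{eq:conj}, and set
\[
  T(x)=\sum_{k\ge1}T_k(\bp;\bq)\,x^{k+1}.
\]
We give a new proof of the following two results of Rattan \cite{Rat}.

\begin{theorem}[Main Theorem]\label{thm:main}
For all $k,m\ge1$ we have $(-1)^kG_k(\bp;-\bq)=T_k(\bp;\bq)$. Equivalently, the
series $G_{\bp;\bq}(x)=1+(p_1+\dots+p_m)x+\sum_{k\ge1}G_k(\bp;\bq)x^{k+1}$
satisfies
\[
  -G_{\bp;-\bq}(-x)=-1+(p_1+\dots+p_m)x+T(x).
\]
\end{theorem}

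\begin{corollary}[Main Corollary]\label{cor:main}
For every $\mu\vdash k$, the polynomial $(-1)^kF_\mu(\bp;-\bq)$ has degree
$k+\ell(\mu)$, and its homogeneous part of that degree is $T_\mu(\bp;\bq)$.
\end{corollary}

Rattan starts from \eqref{eq:frob} and a bijection of Goulden and Jackson
\cite{GJ}, as we do. He then sets up coupled equations for three families of
trees and reduces them to one equation by two inductions. F\'eray \cite{Fer}
proved all of \eqref{eq:conj}, using shifted Schur functions and Jucys--Murphy
elements. The simplest earlier route to Theorem~\ref{thm:main} that we know is
the proof of \eqref{eq:conj} by F\'eray and \'Sniady \cite[Section 2]{FS}. They
compute a trace with the Young symmetrizer, reduce the resulting sum from
$\Sym_n$ to $\Sym_k$, and remove an injectivity condition by a sign-reversing
involution. We take from them the labelling of cycles by rows and columns.

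The trees that arise have also been counted for other purposes. Okoth and Wagner
\cite{OW} solve a closely related system of equations by substitution and
induction. Bisi, Cunden, Hartarsky and Wagner \cite[Sections 5 and 6]{BCHW},
extending \cite{BC}, meet the same trees in random matrix theory. They pass from
coupled equations to a scalar one and then extract its coefficients.

We claim no novelty for the scalar equation itself, which is
Lemma~\ref{lem:scalar} below. Our contribution is to read it directly off the
diagram. At a point $(a,b)$ of the boundary, the first $a$ rows and the first
$b$ columns cover the diagram and overlap in a full rectangle.
Inclusion--exclusion turns this into a product formula (Lemma~\ref{lem:key}),
and the product formulas at the corners telescope. The proof of
Theorem~\ref{thm:main} therefore needs no system of equations, induction,
symmetrizer or involution. Its only input on characters is \eqref{eq:frob}, the
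formula that shows $F_k$ to be a polynomial in the first place. Unlike
\cite{Fer,FS}, it says nothing about the terms of lower degree. Both main results
are proved in Section~\ref{sec:proofs}.

\section{Top factorizations and labelled trees}\label{sec:trees}

The graph of a factorization $\sigma\tau=\omega_\mu$ has the cycles of $\sigma$
as white vertices and the cycles of $\tau$ as black vertices. Each $s\in[k]$ is
an edge, joining the two cycles that contain $s$. The edges $s$ and
$\omega_\mu(s)$ both share a vertex with the edge $\tau(s)$, so there are at most
$\ell(\mu)$ components. Hence $\kappa(\sigma)+\kappa(\tau)\le k+\ell(\mu)$, with
equality exactly when the graph is a forest with one component for each cycle of
$\omega_\mu$.

A top factorization of $\omega_k$ thus gives a tree. We root it at the edge $1$,
and make it a plane tree by using $\sigma$ and $\tau$ to order the edges
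cyclically at each vertex. Conversely, take a black and white plane tree with $k$
edges and a root edge, and let $\sigma$ and $\tau$ rotate the edges about the
white and the black vertices. Then $\sigma\tau$ is a single cycle, traced out by
walking around the tree. So exactly one numbering of the edges gives the root the
number $1$ and makes $\sigma\tau=\omega_k$. This is the bijection of Goulden and
Jackson \cite{GJ}.

Fix a shape $\lambda=\bp\times\bq$. A \emph{$\lambda$-tree} is a black and white
plane tree whose white vertices are labelled by rows of $\lambda$ and whose black
vertices are labelled by columns of $\lambda$, so that the two labels on every
edge form a box of $\lambda$. Labels may repeat.

\begin{proposition}\label{prop:trees}
The series $T(x)$ counts edge-rooted $\lambda$-trees by number of vertices.
\end{proposition}

\begin{proof}
Take the tree of a top factorization $(\sigma,\tau)$. To label a white vertex
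$u$, choose a colour $\psi(u)$ and then one of the $p_{\psi(u)}$ rows in the
corresponding block of $\lambda$. A black vertex $v$ may then receive any column
meeting the rows of all its neighbours. The shortest of these rows has length
$q_{\nu(v)}$, so the tree has $N(\sigma,\tau)$ labellings.
\end{proof}

\section{Planted trees and the boundary of the shape}\label{sec:planted}

A \emph{planted} $\lambda$-tree has a root vertex, at which the edges are ordered
linearly instead of cyclically. It may consist of the root alone. For
$0\le a\le\ell(\lambda)$, let $W_a(x)$ count, by number of vertices, the planted
$\lambda$-trees with a white root of label at most $a$. For $0\le b\le\lambda_1$,
let $B_b(x)$ count those with a black root of label at most $b$. In particular,
$W_0=B_0=0$.

Call such a pair $(a,b)$ a \emph{boundary point} if the first $a$ rows of
$\lambda$ have length at least $b$ and all other rows have length at most $b$
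(see Figure~\ref{fig:shape}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
  \fill[black!15] (0,0) rectangle (4,-3);
  \draw[thick] (0,0)--(7,0)--(7,-2)--(4,-2)--(4,-3)--(2,-3)--(2,-5)--(0,-5)--cycle;
  \draw[dashed] (4,0)--(4,-2);
  \draw[dashed] (0,-3)--(2,-3);
  \node[above] at (2,0) {$b$};
  \node[left] at (0,-1.5) {$a$};
  \node[below right] at (4,-3) {$(a,b)$};
  \foreach \x/\y in {7/0,4/-2,2/-3,0/-5} {\draw[fill=white] (\x,\y) circle (0.17);}
  \foreach \x/\y in {7/-2,4/-3,2/-5} {\fill (\x,\y) circle (0.17);}
\end{tikzpicture}
\caption{A boundary point $(a,b)$ and its rectangle. The hollow corners give the
numerator of \eqref{eq:H} and the solid corners give its denominator.}
\label{fig:shape}
\end{figure}

\begin{lemma}\label{lem:key}
At every boundary point $(a,b)$,
\[
  (1-W_a)(1-B_b)=1-T-(a+b)x.
\]
\end{lemma}

\begin{proof}
The root edge of an edge-rooted $\lambda$-tree carries a box $(i,j)$ of
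$\lambda$, so $i\le a$ or $j\le b$.

The trees with $i\le a$ are counted by $W_a-ax$. Indeed, planting at the white
end, with the root edge first, gives each tree of $W_a$ once, except for the $a$
single vertices. In the same way, the trees with $j\le b$ are counted by
$B_b-bx$.

The trees satisfying both conditions are counted by $W_aB_b$. Indeed, deleting
the root edge leaves two planted trees, the order at each root starting just
after the deleted edge. Every pair counted by $W_aB_b$ arises exactly once,
because $[a]\times[b]\subseteq\lambda$.

Therefore $T=(W_a-ax)+(B_b-bx)-W_aB_b$, which is the stated identity.
\end{proof}

Put $P_i=p_1+\dots+p_i$, with $P_0=0$, and put $q_{m+1}=0$. The corners
$(P_{i-1},q_i)$ for $1\le i\le m+1$ and $(P_i,q_i)$ for $1\le i\le m$ are
boundary points. Define
\begin{equation}\label{eq:H}
  H(z)=\frac{\prod_{i=1}^{m+1}(z-P_{i-1}-q_i)}{\prod_{i=1}^{m}(z-P_i-q_i)},
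  \qquad
  Z=\frac{1-T}{x}=\frac1x-\sum_{k\ge1}T_kx^k.
\end{equation}

\begin{lemma}\label{lem:scalar}
We have $H(Z)=1/x$.
\end{lemma}

\begin{proof}
The right side in Lemma~\ref{lem:key} is $x(Z-a-b)$. Hence
\[
  xH(Z)=\frac{\prod_{i=1}^{m+1}(1-W_{P_{i-1}})(1-B_{q_i})}
             {\prod_{i=1}^{m}(1-W_{P_i})(1-B_{q_i})}
       =(1-W_0)(1-B_0)=1. \qedhere
\]
\end{proof}

\section{Coefficient extraction and the proof of the main results}
\label{sec:proofs}

It remains to compare Lemma~\ref{lem:scalar} with \eqref{eq:frob}. As in
\cite[Proposition 2]{St1}, this is Lagrange inversion, which we carry out in its
usual form as a change of variable in a residue.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Give $z$, $p_i$ and $q_i$ degree one. The terms of highest degree in
\eqref{eq:frob} are obtained by replacing each falling factorial by a $k$th
power. After $\bq$ is replaced by $-\bq$, the base of this power is
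\[
  z\prod_{i=1}^m\frac{z+q_i-(P_m-P_{i-1})}{z+q_i-(P_m-P_i)}=-H(P_m-z).
\]
The substitution $z\mapsto P_m-z$ changes the sign of the coefficient of
$z^{-1}$, so
\begin{equation}\label{eq:G}
  (-1)^kG_k(\bp;-\bq)=\frac1k\,[z^{-1}]\,H(z)^k .
\end{equation}

For any Laurent series $g$ in $1/z$ we have
$[z^{-1}]\,g(z)=-[x^{-1}]\,g(Z)Z'$. This holds because $Z^jZ'$ is a derivative
when $j\ne-1$, while $Z'/Z=-1/x+\cdots$. Taking $g=H^k$ and using
Lemma~\ref{lem:scalar}, we get
\[
  [z^{-1}]\,H(z)^k=-[x^{-1}]\,x^{-k}Z'=kT_k .
\]
With \eqref{eq:G}, this proves the theorem for all positive integers $p_i$ and
$q_1\ge\dots\ge q_m$. Both sides are polynomials, so they are identical.
\end{proof}

The corollary also uses the known fact that top terms are multiplicative in the
parts of $\mu$ (see \'Sniady \cite[Corollary 3.8]{Sn}), which Rattan quotes. For
completeness we include a proof, following the method of partial permutations of
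Ivanov and Kerov \cite{IK}.

\begin{lemma}\label{lem:mult}
For $\mu\vdash k$, the function $F_\mu$ is a polynomial of degree at most
$k+\ell(\mu)$, and its homogeneous part of that degree is $\prod_iG_{\mu_i}$.
\end{lemma}

\begin{proof}
For $n\ge k$, let $K_\mu=\sum_f f\omega_\mu f^{-1}\in\mathbb{C}\Sym_n$, where $f$
runs over the injections $[k]\to[n]$ and each term fixes the points outside the
image of $f$. This element is central, and it acts on the irreducible
representation $\lambda$ by the scalar $\chihat_\lambda(\mu)$.

We use induction on $k$, the case of one part being given by \eqref{eq:frob}. Let
$\mu$ consist of a nonempty partition $\eta$ and one further part $j$. Expand
$K_\eta K_{(j)}$ and group the pairs of injections according to which of their
values coincide. Each group sums to some $K_\rho$. Here $\rho$ is the cycle type
of $\pi c$ on a set $A\cup B$, where $\pi$ has type $\eta$ on $A$ and $c$ is a
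$j$-cycle on $B$. The group with $A\cap B=\emptyset$ gives $K_\mu$.

Suppose that $d=|A\cap B|\ge1$, so that $|\rho|=k-d$. A cycle of $\pi c$ through
a point of $B\setminus A$ follows $c$ until it is sent into a cycle of $\pi$
meeting $B$, and then follows that cycle until it reaches $A\cap B$. So at most
$d$ cycles of $\pi c$ meet $B$. The others are cycles of $\pi$ disjoint from $B$,
and there are at most $\ell(\eta)-1$ of these. Thus
$|\rho|+\ell(\rho)\le k+\ell(\mu)-2$.

Consequently $F_\mu=F_\eta F_j-\sum_\rho F_\rho$, over a finite list of
partitions $\rho$ that does not depend on $n$, each with $|\rho|<k$ and
$|\rho|+\ell(\rho)<k+\ell(\mu)$. The induction hypothesis now gives the lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By the first paragraph of Section~\ref{sec:trees}, a top factorization of
$\omega_\mu$ amounts to an independent choice of a top factorization of each of
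its cycles. The weight $N$ is multiplicative over the components of the graph.
With Theorem~\ref{thm:main}, this gives
\[
  T_\mu(\bp;\bq)=\prod_iT_{\mu_i}(\bp;\bq)=(-1)^k\prod_iG_{\mu_i}(\bp;-\bq).
\]
This polynomial is nonzero, so by Lemma~\ref{lem:mult} it is the part of highest
degree in $(-1)^kF_\mu(\bp;-\bq)$.
\end{proof}

\end{document}
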